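\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\Ob}{\mathcal{O}b}
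\newcommand{\Mor}{\mathcal{M}or}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title[Triangulating coverings of the Moebius band category]{Triangulating coverings of the Moebius band category: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{GI}, Garcia and Igusa classified the continuous triangulations of finite coverings of the Moebius band category. This paper gives a shorter proof. We show that, in characteristic different from 2, the continuous cluster category has only one triangulation up to a natural isomorphism of the shift functor. This reduces the classification to covering theory and the computation of one sign. We then show, by rounding the ends of all objects to a finite set, that the distinguished triangles automatically form a closed set in every covering.
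\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A cluster category \cite{BMRRT} of type $A$ has one indecomposable object for each diagonal of a polygon. In the continuous cluster category of Igusa and Todorov \cite{cfc}, \cite{ccc}, the polygon becomes a circle. Its chords are the objects of a topological category $\cM_0$ whose object space is an open Moebius band. Igusa and Todorov observed that a triangulation compatible with this topology exists only after $\cM_0$ is replaced by a covering. Garcia and Igusa \cite{GI} found all such triangulations on all finite coverings. The purpose of this paper is to give a short proof of their theorem.

As in \cite{GI}, $K$ is a discrete field of characteristic different from 2 and all functors, including shift functors, are $K$-linear. The field need not be algebraically closed.

\subsection{Classification Theorem}

Let $\cC_n$ be the $K$-category with objects $1,\dots,n$ and hom spaces $\cC_n(i,j)=Kx_{ji}$, where $x_{kj}x_{ji}=x_{ki}$. Every endofunctor of $\cC_n$ is an autoequivalence. If $\sigma,\tau$ are commuting endofunctors, a natural isomorphism $\varphi:\sigma\to\tau$ is \emph{skew-continuous} if $\varphi_{\sigma i}=-\sigma(\varphi_i)$ for all $i$. The following is \cite[Theorem D and Theorem 4.2]{GI}.

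\begin{customthm}{A}[Theorem \ref{thm: main}]\label{thmA}
Continuous add-triangulations of $n$-fold equivalence coverings of $\cM_0$ are given by the triples $(\sigma,\tau,\varphi)$ consisting of an automorphism $\sigma$ of $\cC_n$, an autoequivalence $\tau$ commuting with $\sigma$, and a skew-continuous $\varphi:\sigma\to\tau$. Two triples give strongly isomorphic categories exactly when their pairs $(\sigma,\tau)$ are conjugate under $\Aut(\cC_n)$.
\end{customthm}

The proof in \cite{GI} has two long parts. For uniqueness, arbitrary triangles are deformed to a universal family. For existence, a topological Frobenius category of matrix factorizations over $K[[t]]$ is built for each $\sigma$, and limits of its pushout diagrams are analyzed case by case. We replace these by the next two theorems.

\subsection{Uniqueness of the triangulation}

The first theorem involves no topology.

\begin{customthm}{B}[Theorem \ref{thm: unique}]\label{thmB}
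A model $\cA$ of $add\,\cM_0$ has an explicit automorphism $\Sigma$ so that the triangulations of $\cA$ with any given shift functor $T$ are in bijection with the natural isomorphisms $\Sigma\to T$.
\end{customthm}

The proof identifies the distinguished triangles. They are the direct summands of certain mapping cones between sums of triangles inscribed in the circle. Every covering is algebraically equivalent to $\cM_0$, so this one theorem triangulates all coverings at once. The isomorphism $\Sigma\to T$ is, up to sign, the parameter $\varphi$. In \cite[Section 4.2]{GI} the underlying algebraic triangulation is taken to be the standard one up to rescaling. Theorem \ref{thmB} makes that assumption unnecessary.

\subsection{Rounding}

The second theorem supplies the continuity.

\begin{customthm}{C}[Theorem \ref{thm: closed}]\label{thmC}
For each triple $(\sigma,\tau,\varphi)$, the distinguished triangles form a closed set.
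\end{customthm}

The reason is that every monotone map of the circle of degree one, even a step function, preserves distinguished triangles. Any triangle near a given one is carried onto it by a step function.

\subsection{Earlier work}

Apart from elementary facts about covering spaces, modules and triangulated categories, we use two published results. No result of \cite{GI} is assumed.
\begin{enumerate}
\item[(IT)] The $K$-category $add\,\cM_0$, without its topology, has at least one triangulation. This is the continuous cluster category $\cC_\pi$ of \cite{cfc}, \cite[Section 2]{ccc}, which is also the starting point of \cite{GI}.
\item[(N)] In a triangulated category, a commuting square between the first maps of two distinguished triangles can be completed to a morphism of triangles whose mapping cone is distinguished \cite[Theorem 1.8]{N91}.
\end{enumerate}

The statement of Theorem \ref{thmA}, the definitions it requires and the use of path lifting in Section \ref{sec: coverings} are due to Garcia and Igusa. The sign forced by the rotation axiom appears in \cite{cfc} and \cite{GI}. The action of monotone maps is a continuous version of the cocyclic structure of Dyckerhoff and Kapranov \cite{DK}. The study of triangulations through modules goes back to Heller \cite{He}; see \cite{HL} for its relation to the octahedral axiom, and \cite{Ha} for uniqueness theorems among algebraic triangulations. The modules in Section \ref{sec: modules} are a case of the cluster tilting modules of Jasso and K\"ulshammer \cite[Theorem 4.10]{JK}, who build on \cite{Iy}. We prove directly what we need about them, by splitting off a rectangle much as one does for middle exact persistence modules \cite{BC}.

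\section{The Moebius band category}\label{sec: categories}

In this section we recall the categories and topologies of \cite{GI} and define the algebraic model $\cA$. We scale the circle to have length 1, so the point $(x,y)$ of \cite{GI} is our $(x,y+\pi)/2\pi$.

\subsection{The strip and its quotients}

Give $D=\{(a,b)\in\RR^2 \mid a<b<a+1\}$ the coordinatewise order. The category $\cD$ has object set $D$, and $\cD(X,Y)=0$ unless $X\le Y$. For $X=(a,b)\le Y=(a',b')$, the space $\cD(X,Y)$ is spanned by a \emph{basic morphism} $u_{YX}$. These satisfy $u_{ZY}u_{YX}=u_{ZX}$ and
\begin{equation}\label{eq: zero}
u_{YX}=0\iff a'\ge b\ \text{ or }\ b'\ge a+1.
\end{equation}
The pairs $(a,a)$ and $(a,a+1)$ will denote the zero object, for which \eqref{eq: zero} remains true. The pairs $(X,Y)$ with $\cD(X,Y)\ne0$ form the convex set
\[
B=\{((a,b),(a',b'))\mid a\le a'<b\le b'<a+1\}.
\]
The glide reflection $R(a,b)=(b,a+1)$ is an automorphism of $\cD$.

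\begin{defn}\label{def: M sigma}
For $\sigma\in\Aut(\cC_n)$, let $\tM_\sigma$ be the orbit category of $\cD\otimes\cC_n$ under $R\otimes\sigma^{-1}$. Its objects and morphisms satisfy $[RX,i]=[X,\sigma i]$ and $[Ru\otimes x]=[u\otimes\sigma x]$, and
\begin{equation}\label{eq: hom}
\tM_\sigma([X,i],[Y,j])=\bigoplus_{k\in\ZZ}\cD(X,R^kY)\otimes\cC_n(i,\sigma^{-k}j).
\end{equation}
The object space is a quotient of $D\times\{1,\dots,n\}$. The morphisms $[u_{YX}\otimes x]$ have the quotient topology from the space of \emph{parameters} $(X,Y,x)$, where $x$ is in the discrete set $\Mor(\cC_n)$ and either $X\le Y$ or $x=0$. The case $n=1$ is the \emph{Moebius band category} $\cM_0$.
\end{defn}

The rectangle $[a,b)\times[b,a+1)$ meets each $R$-orbit at most once. So at most one summand in \eqref{eq: hom} is nonzero, and every endomorphism ring is $K$. Two objects are isomorphic exactly when they lie over the same object of $\cM_0$.

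\begin{rem}\label{rem: topology}
We note two properties of the topology.

(a) The parameters with $(X,Y)\in B$ and $x\ne0$ form an open set which is a covering space of the space of nonzero morphisms. So $k$ and $x$ are locally constant in any continuous family of nonzero morphisms $[u_{R^kY,X}\otimes x]$ with $X,Y$ varying continuously.

(b) Fix $i,j$ and let $X,Y$ range over two small open discs. Any choice of basis vectors in the spaces $\cC_n(i,\sigma^{-k}j)$ identifies the morphisms $[X,i]\to[Y,j]$ with the corresponding morphisms of $\cM_0$. This is a homeomorphism, since it identifies the parameter spaces.
\end{rem}

\subsection{Continuous triangulations}

Let $\cB$ be a topological $K$-category with a locally compact Hausdorff space of objects, all nonzero. The category $\cB_+$ has a zero object added as the point at infinity. The subspace $\Mor(\cB)\subset\Mor(\cB_+)$ is open. A basic neighborhood of a morphism to or from $0$ consists of all morphisms whose source and target lie in given neighborhoods.

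Objects of $add\,\cB$ are finite ordered sums of objects of $\cB_+$, and morphisms are matrices, recorded with their source and target. Sums and matrices of a fixed size have the product topology. The category $add\,\cB$ has the quotient topology given by deleting zero summands. As in \cite{GI}, functors between these topological categories are induced, summand by summand, by functors on indecomposable objects.

\begin{defn}
A \emph{continuous add-triangulation} of $\cB$ is a triangulation $(T,\Delta)$ of $add\,\cB$ in which the autoequivalence $T$ is continuous and the set $\Delta$ of distinguished triangles is closed in $\Ob^3\times\Mor^3$. A \emph{strong isomorphism} between two of these is a triangle functor $(H,\psi)$ in which $H$ is a continuous isomorphism, $HT=T'H$, and $\psi:HT\to T'H$ is continuous.
\end{defn}

\subsection{The algebraic model}

Let $\cA$ have the objects of $add\,\cD$, with the morphisms between their images in $add\,\cM_0$. Then $\cA$ is equivalent to $add\,\cM_0$. Identity morphisms of $\cM_0$ give isomorphisms $e=e_X:X\to RX$, with $eu=R(u)e$ for $u$ in $add\,\cD$. Every morphism $v:X\to Y$ is uniquely a finite sum
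\[
v=\sum e^{-k}u_k,\qquad u_k:X\to R^kY\text{ in }add\,\cD.
\]
Thus a functor on $\cA$ is the same as a functor $J$ on $add\,\cD$ together with a natural isomorphism $J(e):J\to JR$.

Put $\overline v=\sum(-1)^ke^{-k}u_k$, and call $v$ \emph{even} if $\overline v=v$. Define the automorphism $\Sigma$ of $\cA$ to be $R$ on $add\,\cD$, with
\[
\Sigma(e_X)=-e_{RX}.
\]
Then $\Sigma(v)e=e\overline v$ for all $v$.

For each $\sigma$, fix a nonzero morphism $y:1\to\sigma1$ in $\cC_n$. By \eqref{eq: hom}, the formulas
\begin{equation}\label{eq: J}
JX=[X,1],\qquad Ju=[u\otimes id_1],\qquad Je_X=[id_X\otimes y]
\end{equation}
define an equivalence of $K$-categories $J:\cA\to add\,\tM_\sigma$.

\section{Equivalence coverings}\label{sec: coverings}

We show that the $\tM_\sigma$ are the only equivalence coverings of $\cM_0$, and we determine the continuous equivalences between them. Both statements come from the convexity of $B$.

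\subsection{Classification of coverings}

For sets of objects $V,W$ in a topological category $\cE$, let $\cE(V,W)$ be the space of morphisms with source in $V$ and target in $W$.

\begin{defn}\label{def: covering}
An \emph{$n$-fold equivalence covering} of $\cM_0$ is a topological $K$-category $\cE$ with an $n$-fold covering map $p:\Ob(\cE)\to\Ob(\cM_0)$ and the following \emph{charts}. For any two sheets $V,W$ over members of a fixed evenly covered open cover of $\Ob(\cM_0)$, there is a homeomorphism $\cE(V,W)\cong\cM_0(pV,pW)$ over $p\times p$. These are linear on hom spaces and respect composition.
\end{defn}

In \cite[Definition 2.11]{GI}, changes of chart are also required to be given by automorphisms of $\cC_n$. We do not need to assume this.

\begin{prop}\label{prop: coverings}
Each $\tM_\sigma$ is an $n$-fold equivalence covering of $\cM_0$, and every such covering is isomorphic over $\Ob(\cM_0)$, as a topological $K$-category, to some $\tM_\sigma$.
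\end{prop}

\begin{proof}
The maps $v\mapsto[id_Y\otimes x_{j1}]\,J(v)\,[id_X\otimes x_{1i}]$ from $\cA(X,Y)$ to $\tM_\sigma([X,i],[Y,j])$ respect composition. By Remark \ref{rem: topology}(b), their inverses over small discs are charts. The changes of chart are given by powers of $\sigma$.

Conversely, let $\cE$ be a covering. Its pullback to $D$ is trivial on objects, so we can label these $\langle X,i\rangle$. Fix $X_0\in D$ and use a chart to identify the full subcategory of the $\langle X_0,i\rangle$ with $\cC_n$. For fixed $i,j$, the nonzero morphisms $\langle X,i\rangle\to\langle Y,j\rangle$ with $(X,Y)\in B$ form a covering space of $B$. So each nonzero $x:i\to j$ extends uniquely from $(X_0,X_0)$ to a continuous section $\langle u_{YX}\otimes x\rangle$. Define $\sigma\in\Aut(\cC_n)$ by $\langle id_{RX_0}\otimes x\rangle=\langle id_{X_0}\otimes\sigma x\rangle$.

Sections over a convex set agree if they agree at one point. Hence these sections are linear in $x$, and
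\[
\langle Ru\otimes x\rangle=\langle u\otimes\sigma x\rangle,\qquad
\langle u_{ZY}\otimes x'\rangle\langle u_{YX}\otimes x\rangle=\langle u_{ZX}\otimes x'x\rangle
\]
for $X\le Y\le Z$ with $(X,Z)\in B$. When $u_{ZX}=0$, the charts show that the composition is zero. So $[u\otimes x]\mapsto\langle u\otimes x\rangle$ is an isomorphism of $K$-categories $\tM_\sigma\to\cE$.

Over two small discs, the set of $(X,Y)$ with $(X,R^kY)\in B$ is convex for each $k$. So, in a chart, this isomorphism is given on the $k$-th summand of \eqref{eq: hom} by a constant scalar. It is a homeomorphism by Remark \ref{rem: topology}(b).
\end{proof}

\subsection{Continuous equivalences}

An endofunctor $\rho$ of $\cC_n$ with $\rho\sigma=\sigma'\rho$ gives an equivalence
\[
F_\rho:\tM_\sigma\to\tM_{\sigma'},\qquad F_\rho[u\otimes x]=[u\otimes\rho x].
\]
It is continuous, and it is proper on objects. So it is also continuous on $add\,\tM_\sigma$.

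\begin{prop}\label{prop: functors}
Every continuous equivalence $H:\tM_\sigma\to\tM_{\sigma'}$ has the form
\[
H[u_{YX}\otimes x]=[u_{\mu Y,\mu X}\otimes\rho x],\qquad (X,Y)\in B,
\]
where $\mu:D\to D$ commutes with $R$ and $\rho$ is an endofunctor of $\cC_n$ with $\rho\sigma=\sigma'\rho$. If $H$ lies over the identity of $\Ob(\cM_0)$, we can take $\mu=id$, so that $H=F_\rho$.
\end{prop}

\begin{proof}
Since $H$ preserves isomorphism of objects, it lies over a continuous self-map of the Moebius band. Lift this to $\mu:D\to D$. Then $\mu R=R^k\mu$ for some $k$, and $H[X,i]=[\mu X,\rho i]$ with $\rho i$ independent of $X$. For $x\neq0$, apply Remark \ref{rem: topology}(a) to the family $H[u_{YX}\otimes x]$ over the connected set $B$, starting on the diagonal. This gives the displayed formula, with $\rho$ a functor and $(\mu X,\mu Y)\in B$.

Let $Y$ lie in the open segment from $X$ to $RX$. Then $(X,Y),(Y,RX)\in B$. So
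\[
\mu X\le\mu Y\le R^k\mu X,\qquad \mu Y\le R\mu X.
\]
Also $\mu X\ne\mu Y$, since $H$ reflects isomorphism. The first inequalities therefore give $k\ge1$. Letting $Y\to RX$ in the last one gives $k\le1$. Applying $H$ to $[id_{RX}\otimes x]=[id_X\otimes\sigma x]$ now gives $\sigma'\rho=\rho\sigma$.
\end{proof}

\section{Construction of all distinguished triangles}\label{sec: triangles}

In this section we determine all triangulations of $\cA$. One step uses modules and is left to Section \ref{sec: modules}. We denote a triangle by its three maps.

\subsection{Basic triangles and standard cones}

For $a\le b\le c\le a+1$, the \emph{basic triangle} $\theta(a,b,c)$ is the sequence of basic morphisms
\[
X=(a,b)\xrightarrow{f}Y=(a,c)\xrightarrow{g}Z=(b,c)\xrightarrow{h}\Sigma X=(b,a+1).
\]
It is \emph{proper} if $a<b<c<a+1$. Otherwise it is a trivial triangle, made of an identity map and a zero object.

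The map $g$ is a weak cokernel of $f$, that is, $gf=0$ and every $v$ with $vf=0$ factors through $g$. To check this, we may compose with a power of $e$ and take $v$ to be a nonzero basic morphism $(a,c)\to(a',b')$. By \eqref{eq: zero}, $vf=0$ forces $a'\ge b$, and then $(b,c)\le(a',b')$. Since
\begin{equation}\label{eq: rotate}
(Rg,Rh,R^2f)=\theta(c,a+1,b+1),
\end{equation}
it follows that $h$ is also a weak cokernel of $g$.

The \emph{mapping cone} of a morphism of triangles $(\alpha,\beta,\gamma):(f,g,h)\to(f',g',h')$ is
\begin{equation}\label{eq: cone}
X'\oplus Y\xrightarrow{\smat{f'&\beta\\0&-g}}Y'\oplus Z\xrightarrow{\smat{g'&\gamma\\0&-h}}Z'\oplus\Sigma X\xrightarrow{\smat{h'&\Sigma\alpha\\0&-\Sigma f}}\Sigma X'\oplus\Sigma Y.
\end{equation}

\begin{defn}
A \emph{standard cone} is the mapping cone of a morphism, with $\alpha,\beta,\gamma$ even, between finite direct sums of basic triangles. Let $\Delta_0$ be the set of triangles isomorphic to direct summands of standard cones.
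\end{defn}

\begin{thm}[Theorem \ref{thmB}]\label{thm: unique}
Let $J:\cA\to\cT$ be an equivalence and $T$ an autoequivalence of $\cT$. For a natural isomorphism $\eta:J\Sigma\to TJ$, let $\Delta_\eta$ consist of the triangles isomorphic to $(Jf,Jg,\eta\circ Jh)$ with $(f,g,h)\in\Delta_0$. Then $\eta\mapsto\Delta_\eta$ is a bijection onto the set of triangulations of $\cT$ with shift functor $T$.
\end{thm}

The proof relies on three lemmas.

\subsection{The shift functor}

\begin{lem}\label{lem: shift}
For any triangulation $(T,\Delta)$ of $\cA$, there is a unique natural isomorphism $\eta:\Sigma\to T$ so that $(f,g,\eta_Xh)\in\Delta$ for every basic triangle $(f,g,h)$.
\end{lem}

\begin{proof}
Only proper basic triangles impose a condition. Take one, and complete $f$ to $(f,g_1,h_1)\in\Delta$. Both $g$ and $g_1$ are weak cokernels of $f$, so $g_1=sg$ and $g=rg_1$ for some $r,s$. Then $rs=1$, since $\End Z=K$ and $g\ne0$. The idempotent $1-sr$ kills $g_1$, so it equals $th_1$ for some $t$. The scalar $h_1t\in\End TX$ is zero because $Tf\circ h_1=0$ and $Tf\ne0$. So $th_1=(th_1)^2=0$, and $s$ is an isomorphism. We may therefore take $g_1=g$. The same argument for the rotated triangle gives $h_1=\eta h$ with $\eta:\Sigma X\to TX$ an isomorphism.

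Let $\eta,\eta'$ be such isomorphisms for $\theta(a,b,c)$ and $\theta(a',b',c')$, where
\[
a\le a'<b\le b'<c\le c'<a+1.
\]
Let $\alpha,\beta,\gamma$ be the basic morphisms between corresponding terms. By \eqref{eq: zero}, the maps $\gamma g=g'\beta$ and $h'\gamma=\Sigma(\alpha)h$ are nonzero. Complete $(\alpha,\beta)$ to a morphism of the two distinguished triangles. Hom spaces between indecomposables have dimension at most one, so the middle square forces the third map to be $\gamma$. The last square then forces
\[
\eta'\,\Sigma(\alpha)=T(\alpha)\,\eta.
\]
The case $X=X'$ shows that $\eta=\eta_X$ is unique and independent of $c$. The general case shows that $\eta$ is natural on $\cD$.

It remains to check naturality for $e$. By the rotation axiom, $(g,h,-\eta_YRf)\in\Delta$. The isomorphisms $e$ carry this triangle to
\[
(Rg,\ Rh,\ -T(e_Y)\,\eta_Y\,e_{RY}^{-1}\,R^2f).
\]
By \eqref{eq: rotate} and uniqueness, $\eta_{RY}=-T(e_Y)\eta_Ye_{RY}^{-1}$. That is, $\eta_{RY}\Sigma(e_Y)=T(e_Y)\eta_Y$. Every point of $D$ occurs as $Y$.
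\end{proof}

\subsection{Mapping cones}

In the next two lemmas, $\Delta$ is a triangulation of $\cA$ with shift $\Sigma$ which contains the basic triangles. Recall that $\Delta$ is closed under finite direct sums and direct summands \cite[Section 1.2]{N01}.

\begin{lem}\label{lem: cones}
$\Delta_0\subseteq\Delta$.
\end{lem}

\begin{proof}
If $(f,g,h)\in\Delta$, then $(\overline f,\overline g,\overline h)\in\Delta$. Indeed, $e$ is an isomorphism from this triangle to $(\Sigma f,\Sigma g,-\Sigma h)$.

Consider a standard cone \eqref{eq: cone}. Keep $\alpha,\beta$ fixed and denote the cone by $C(\gamma)$. By (N), there is a morphism $(\alpha,\beta,\gamma_1)$ with $C(\gamma_1)\in\Delta$. All other entries of this cone are even, so $C(\overline\gamma_1)\in\Delta$ as well. These two cones have the same first map, so there is a morphism $(1,1,t):C(\gamma_1)\to C(\overline\gamma_1)$. Averaging it with the identity gives a morphism
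\[
(1,1,\tfrac12(1+t)):C(\gamma_1)\to C(\gamma_0),\qquad \gamma_0=\tfrac12(\gamma_1+\overline\gamma_1).
\]
Every functor $\cA(W,-)$ takes $C(\gamma_0)$ to the cone of a map between exact complexes, which is exact. By the five lemma, $\frac12(1+t)$ is an isomorphism. So $C(\gamma_0)\in\Delta$.

The difference $z=\gamma_0-\gamma$ is even, with $zg=0$ and $h'z=0$. We claim that $z=g'sh$ for some $s$. This can be checked entry by entry, so let the triangles be $\theta(a,b,c)$ and $\theta(a',b',c')$. Since $z$ is even, we may translate the second triangle by a power of $R^2$ and assume that $z$ is a nonzero multiple of the basic morphism $(b,c)\to(b',c')$. By \eqref{eq: zero}, $zg=0$ gives $c'\ge a+1$, and $h'z=0$ gives $a'\ge b$. So
\[
(b,c)\le(b,a+1)\le(a',c')\le(b',c'),
\]
which proves the claim. The automorphism $\smat{1&-g's\\0&1}$ of $Z'\oplus\Sigma X$ now gives $C(\gamma)\cong C(\gamma_0)$.
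\end{proof}

\begin{lem}\label{lem: enough}
$\Delta\subseteq\Delta_0$.
\end{lem}

This is proved in Section \ref{sec: modules}.

\begin{proof}[Proof of Theorem \ref{thm: unique}]
By transport of structure we may take $J=id$. Given a triangulation $(T,\Delta)$, let $\eta$ be as in Lemma \ref{lem: shift}. The triangles $(f,g,h)$ with $(f,g,\eta h)\in\Delta$ form a triangulation with shift $\Sigma$ containing the basic triangles. By Lemmas \ref{lem: cones} and \ref{lem: enough}, it is $\Delta_0$. So $\Delta=\Delta_\eta$.

By (IT), there is at least one triangulation to which this argument applies. Hence $\Delta_0$ is a triangulation, and so is every $\Delta_\eta$. Finally, $\Delta_\eta$ determines $\eta$ by Lemma \ref{lem: shift}.
\end{proof}

\section{Classification of continuous add-triangulations}\label{sec: classification}

This section contains the main result. We apply Theorem \ref{thm: unique} to the equivalence $J:\cA\to add\,\tM_\sigma$ of \eqref{eq: J} and show that the resulting triangulations are continuous.

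\subsection{Statement}

Let $\tau$ commute with $\sigma$ and let $\varphi:\sigma\to\tau$ be a natural isomorphism. For $a<c<b<d<a+1$, put $X=(a,b)$, $I_1=(a,d)$, $I_2=(c,b)$ and $Y=(c,d)$. The \emph{universal virtual triangle} of $\varphi$ \cite[Section 4.2]{GI} is the family of all triangles
\begin{equation}\label{eq: virtual}
[X,i]\xrightarrow{\smat{1\\1}}[I_1,i]\oplus[I_2,i]\xrightarrow{\smat{-1&1}}[Y,i]\xrightarrow{\tilde\varphi}[X,\tau i].
\end{equation}
Here 1 denotes a basic morphism, and $\tilde\varphi$ is the basic morphism $[Y,i]\to[RX,i]=[X,\sigma i]$ followed by $[id_X\otimes\varphi_i]$.

\begin{thm}[Theorem \ref{thmA}]\label{thm: main}
Consider triples $(\sigma,\tau,\varphi)$ with $\sigma\in\Aut(\cC_n)$, $\tau$ an autoequivalence of $\cC_n$ commuting with $\sigma$, and $\varphi:\sigma\to\tau$ a skew-continuous natural isomorphism.
\begin{enumerate}
\item For each triple, $\tM_\sigma$ has exactly one continuous add-triangulation with shift $F_\tau$ containing the triangles \eqref{eq: virtual}. Denote it by $\tM_n(\sigma,\tau,\varphi)$.
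\item Every $n$-fold equivalence covering of $\cM_0$ is isomorphic to some $\tM_\sigma$. Every continuous add-triangulation of $\tM_\sigma$ is $\tM_n(\sigma,\tau,\varphi)$ for unique $\tau,\varphi$.
\item $\tM_n(\sigma,\tau,\varphi)$ and $\tM_n(\sigma',\tau',\varphi')$ are strongly isomorphic if and only if some $\rho\in\Aut(\cC_n)$ satisfies $\rho\sigma=\sigma'\rho$ and $\rho\tau=\tau'\rho$.
\end{enumerate}
\end{thm}

\subsection{Skew-continuity}

A natural transformation between endofunctors of $\cC_n$ is determined by its value at the object 1, and this value is arbitrary. In particular, any two endofunctors are isomorphic, and the isomorphism is unique up to a scalar.

\begin{lem}\label{lem: skew}
Suppose $\sigma\tau=\tau\sigma$. The formula $\eta_X=-[id_X\otimes\varphi_1]$ gives a bijection between skew-continuous $\varphi:\sigma\to\tau$ and natural isomorphisms $\eta:J\Sigma\to F_\tau J$. The triangulation $\Delta_\eta$ contains the universal virtual triangle of $\varphi$, and that of no other natural isomorphism $\sigma\to\tau$.
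\end{lem}

\begin{proof}
Any isomorphism $\eta_X:[X,\sigma1]\to[X,\tau1]$ has the given form, with $\varphi_1$ depending on $X$. Naturality on $\cD$ says that $X$ and $Y$ give the same $\varphi_1$ whenever $(X,Y)\in B$. This means that $\varphi_1$ is constant, since all points near a given point of $D$ map nontrivially to a common object. Extend $\varphi_1$ to a natural isomorphism $\varphi:\sigma\to\tau$. We have
\[
J\Sigma(e_X)=-[id_X\otimes\sigma y],\qquad \eta_{RX}=-[id_X\otimes\sigma(\varphi_1)].
\]
So naturality for $e$ says that $\tau(y)\varphi_1=-\sigma(\varphi_1)\sigma(y)$. The left side equals $\varphi_{\sigma1}\sigma(y)$. The condition is therefore $\varphi_{\sigma i}=-\sigma(\varphi_i)$ for $i=1$, or equivalently for all $i$.

Now take the cone of the morphism $\theta(a,c,b)\to\theta(a,c,d)$ given by basic morphisms. It has the direct summand
\[
X\xrightarrow{\smat{1\\-1}}I_1\oplus I_2\xrightarrow{\smat{1&1}}Y\xrightarrow{1}\Sigma X.
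\]
In the notation of \eqref{eq: cone}, the inclusion is $(\smat{0\\1},1,\smat{1\\-h'})$ and the retraction is $(\smat{f&1},1,\smat{1&0})$. Changing signs on $I_2$ and $Y$ and applying $J$ and $\eta$ gives \eqref{eq: virtual} for $i=1$. The isomorphisms $[id\otimes x_{i1}]$ give it for all $i$.

Finally, $\End Y=K$, so the first two maps in \eqref{eq: virtual} determine the third map of a distinguished triangle. The third map determines $\varphi_i$.
\end{proof}

\subsection{Rounding}

Let $q:\RR\to\RR$ be weakly increasing, not necessarily continuous, with $q(t+1)=q(t)+1$. Put $q(a,b)=(qa,qb)$. This commutes with $R$ and preserves both the order and the inequalities in \eqref{eq: zero}. So there are endofunctors $q_\ast$ of $\cA$ and of $add\,\tM_\sigma$ given by
\[
q_\ast u_{YX}=u_{qY,qX},\qquad q_\ast e_X=e_{qX},\qquad q_\ast[u\otimes x]=[q_\ast u\otimes x].
\]
On $\cA$, the functor $q_\ast$ commutes with $\Sigma$ and preserves basic triangles and even morphisms. So it preserves $\Delta_0$. It also commutes with $J$, with $F_\tau$ and with the isomorphisms $\eta$ of Lemma \ref{lem: skew}. Therefore
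\begin{equation}\label{eq: q exact}
q_\ast\Delta_\eta\subseteq\Delta_\eta.
\end{equation}

The \emph{width} of $[(a,b),i]$ is $\min(b-a,\,a+1-b)$, the length of the shorter arc between its ends. With the value 0 at the zero object, width is continuous on the one-point compactification.

\begin{thm}[Theorem \ref{thmC}]\label{thm: closed}
For every natural isomorphism $\eta:J\Sigma\to F_\tau J$, the set $\Delta_\eta$ is closed.
\end{thm}

\begin{proof}
Let $\theta\in\Ob^3\times\Mor^3$ be in the closure of $\Delta_\eta$. Regard objects as identity morphisms, so that $\theta$ is a list of six matrices. Let $S\subset\RR$ consist of the integer translates of 0 and of the coordinates of all summands occurring in $\theta$. Choose $\delta>0$ so that distinct points of $S$ are more than $8\delta$ apart, and let $U$ be the open $\delta$-neighborhood of $S$.

A \emph{rounding} is a map $q:\RR\to S$ as above which sends each point of $U$ to the nearest point of $S$. It has one jump in each gap of $U$. Modulo $\ZZ$, the positions of these jumps are arbitrary. On objects and morphisms of $\tM_\sigma$ with all coordinates in $U$, the value of $q_\ast$ is the same for all roundings. It is locally constant there, because it is locally constant on the parameters $(X,Y,x)$.

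For a matrix $v$ in $\theta$, let $N(v)$ be the set of matrices with the following property. After summands of total width less than $\delta$ are deleted from the source and target, the remaining summands are nonzero with coordinates in $U$, and the remaining matrix rounds to $v$. For a fixed size and a fixed choice of deleted summands, this is an open condition. The property is also unchanged by inserting or removing zero summands. So $N(v)$ is an open neighborhood of $v$.

Choose $\theta'\in\Delta_\eta$ in the product of these six neighborhoods. The short arcs of its deleted summands have total length less than $6\delta$, and each gap of $U$ is longer than $6\delta$. So there is a rounding $q$ with no jump on any of these closed arcs. Then $q_\ast$ sends every deleted summand to zero, and $q_\ast\theta'=\theta$. By \eqref{eq: q exact}, $\theta\in\Delta_\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

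(1) By Theorem \ref{thm: unique} and Lemma \ref{lem: skew}, exactly one triangulation with shift $F_\tau$ contains the triangles \eqref{eq: virtual}. It is continuous by Theorem \ref{thm: closed}.

(2) The first statement is Proposition \ref{prop: coverings}. Let $(T,\Delta)$ be a continuous add-triangulation of $\tM_\sigma$. By Theorem \ref{thm: unique}, $\Delta=\Delta_\eta$ for a unique $\eta$. In particular $TJX\cong J\Sigma X\cong JX$, so $T$ lies over the identity of $\Ob(\cM_0)$. By Proposition \ref{prop: functors}, $T=F_\tau$ with $\sigma\tau=\tau\sigma$, and $F_\tau$ clearly determines $\tau$. By Lemma \ref{lem: skew}, $\eta$ comes from a unique skew-continuous $\varphi$.

(3) Let $(H,\psi)$ be a strong isomorphism, and write $H$ as in Proposition \ref{prop: functors}. Then $\rho\sigma=\sigma'\rho$. Since $H$ is injective on objects, $\rho$ is an automorphism. Evaluating $HF_\tau=F_{\tau'}H$ on $[id_X\otimes x]$ gives $\rho\tau=\tau'\rho$.

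Conversely, given $\rho$, we have $\varphi'=\lambda\,\rho\varphi\rho^{-1}$ for some $\lambda\in K^\ast$. The pair $(F_\rho,\lambda\cdot id)$ carries the first triangulation to a triangulation with shift $F_{\tau'}$ which contains the universal virtual triangle of $\varphi'$. As shown in (1), this is the second triangulation. So $(F_\rho,\lambda\cdot id)$ is a strong isomorphism.\qed

\medskip

Commuting functors $\sigma,\tau$ are \emph{anti-compatible} in the sense of \cite{GI} when one, and hence every, natural isomorphism $\sigma\to\tau$ is skew-continuous. So the theorem can also be stated as follows.

\begin{cor}
Strong isomorphism classes of continuously add-triangulated $n$-fold equivalence coverings of $\cM_0$ are in bijection with conjugacy classes of anti-compatible pairs $(\sigma,\tau)$ with $\sigma\in\Aut(\cC_n)$.\qed
\end{cor}

\section{Rectangle modules}\label{sec: modules}

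In this last section we prove Lemma \ref{lem: enough}. The idea is to resolve the module presented by a morphism by two sums of modules presented by basic triangles. Nothing from Section \ref{sec: classification} is used.

\subsection{Half exact modules}

Let $S\subset\RR$ be a nonempty finite union of cosets of $\ZZ$. Write $s^-$ for the predecessor of $s$ in $S$. Let $\cO\subset\cA$ consist of the objects with all coordinates in $S$ and the even morphisms between them. A \emph{module} is a covariant functor $M$ from $\cO$ to finite dimensional vector spaces. Equivalently, it is a commuting diagram of spaces $M(a,b)$, for $a\le b\le a+1$ in $S$, which is periodic under $(a,b)\mapsto(a+1,b+1)$ and zero on the boundary. These are the modules over a finite dimensional algebra, and the projective ones are $P_X=\cO(X,-)$.

For $a<b<c\le a+1$ in $S$, define the \emph{rectangle module}
\[
G_{abc}=\coker(P_{(a,c)}\to P_{(a,b)}).
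\]
It is $K$, with identity maps, on the rectangle $[a,b)\times[b,c)$ and its translates, and it is zero elsewhere. We have
\begin{align}
\Hom(G_{abc},M)&=\ker\big(M(a,b)\to M(a,c)\big),\label{eq: from G}\\
\Hom(M,G_{abc})&=\coker\big(M(a^-,c^-)\to M(b^-,c^-)\big)^\ast.\label{eq: to G}
\end{align}
For \eqref{eq: to G}, a morphism is determined by a linear form at the top corner $(b^-,c^-)$. This form must vanish on whatever enters the rectangle from the left or from below. Those maps factor through $M(a^-,c^-)$ and $M(b^-,b^-)=0$, respectively. When $c=a+1$, the right side of \eqref{eq: to G} is $M(b^-,c^-)^\ast$ and $G_{abc}=P_{(a,b)}$. So projective modules are injective.

Call $M$ \emph{half exact} if
\[
M(a,b)\to M(a,c)\to M(b,c)
\]
is exact for all $a\le b\le c\le a+1$ in $S$. By the weak cokernel property, $P_{(b,c)}\to P_{(a,c)}\to P_{(a,b)}$ is exact. So the homology of the displayed sequence is $\Ext^1(G_{abc},M)$ when $a<b<c$, and it is zero otherwise.

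\begin{lem}\label{lem: half exact}
A module is half exact if and only if it is a direct sum of rectangle modules.
\end{lem}

\begin{proof}
Suppose $(a,c)$ lies in a rectangle $[a',b')\times[b',c')$ and $a\le b\le c$. The rectangle contains $(b,c)$ if $b<b'$, and it contains $(a,b)$ if $b\ge b'$. So rectangle modules are half exact.

Conversely, let $M\ne0$ be half exact. Choose $a,c$ with $M(a,c^-)\ne0$ and with the interval $[a,c^-]$ maximal. Then $M(a,c)=0=M(a^-,c^-)$. Choose $b$ minimal so that some $m\in M(a,b)$ has nonzero image in $M(a,c^-)$. The map $M(a,b^-)\to M(a,c^-)$ is then zero, so $M(a,c^-)\to M(b^-,c^-)$ is injective. Take a linear form on $M(b^-,c^-)$ with value 1 on the image of $m$.

By \eqref{eq: from G} and \eqref{eq: to G}, the element $m$ and this form give maps $G_{abc}\to M\to G_{abc}$. Their composition is the identity. The complementary summand is half exact, and we conclude by induction on length.
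\end{proof}

\begin{cor}\label{cor: resolution}
Every module $M$ has a resolution $0\to G'\to G\to M\to0$ in which $G,G'$ are direct sums of rectangle modules.
\end{cor}

\begin{proof}
Let $G=\bigoplus\Hom(G_{abc},M)\otimes G_{abc}$, summed over the finitely many rectangle modules. These include the indecomposable projectives, so the evaluation map $G\to M$ is onto. Let $G'$ be its kernel. Each map $\Hom(G_{abc},G)\to\Hom(G_{abc},M)$ is onto, and $\Ext^1(G_{abc},G)=0$ since $G$ is half exact. So $\Ext^1(G_{abc},G')=0$. Thus $G'$ is half exact, and Lemma \ref{lem: half exact} applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem: enough}}

A distinguished triangle is determined up to isomorphism by its third map, and standard cones are distinguished by Lemma \ref{lem: cones}. So it suffices to show that, for every morphism $v$ of $\cA$, the morphism $\Sigma v$ is isomorphic to a direct summand of the third map of a standard cone.

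Put $v_\pm=\frac12(v\pm\overline v)$. Then $v\oplus\overline v$ is isomorphic to $\smat{v_+&v_-\\v_-&v_+}$, which becomes even after conjugation by $1\oplus e$. So we may assume that $v$ is even. Choose $S$ so that $v$ is in $\cO$, and apply Corollary \ref{cor: resolution} to $M=\coker P_v$.

We have $G=\coker P_f$ and $G'=\coker P_{f'}$, where $(f,g,h)$ and $(f',g',h')$ are sums of basic triangles. The inclusion $G'\to G$ lifts to these presentations. This gives even maps $\alpha:X\to X'$ and $\beta:Y\to Y'$ with $\beta f=f'\alpha$. Complete them to a morphism of triangles in $\Delta$, and replace the third component by its even part. The resulting standard cone has third map $\Sigma w$, where
\[
w=\begin{bmatrix}\Sigma^{-1}h'&\alpha\\0&-f\end{bmatrix}:\Sigma^{-1}Z'\oplus X\to X'\oplus Y.
\]

Put $P=P_{\Sigma^{-1}Z'}$. Then $\coker P_w$ is the cokernel of a map $G'\to P\oplus G$ whose second component is the inclusion. So there is an exact sequence
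\[
0\to P\to\coker P_w\to M\to0.
\]
It splits because $P$ is injective. Hence $w$ and $v\oplus(\Sigma^{-1}Z'\to0)$ present the same module.

Every projective presentation is the direct sum of the minimal one, an identity map and a map to zero. Therefore $v$ is isomorphic to a direct summand of $w\oplus id_V\oplus(0\to W)$ for some objects $V,W$. The third maps of $\theta(a,b,a+1)$ and $\theta(a,b,b)$ are the identity of $\Sigma(a,b)$ and $0\to\Sigma(a,b)$. Adding such triangles to $(f',g',h')$ gives a standard cone whose third map has $\Sigma v$ as a direct summand, up to isomorphism.\qed

\begin{thebibliography}{99}

\bibitem{BC} Magnus Bakke Botnan and William Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4581--4596.

\bibitem{BMRRT} Aslak Bakke Buan, Robert Marsh, Markus Reineke, Idun Reiten, and Gordana Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

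\bibitem{DK} Tobias Dyckerhoff and Mikhail Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. \textbf{20} (2018), 1473--1524.

\bibitem{GI} Matthew Garcia and Kiyoshi Igusa, \emph{Continuously triangulating the continuous cluster category}, arXiv:1907.11365 (2019).

\bibitem{Ha} Norihiro Hanihara, \emph{Auslander correspondence for triangulated categories}, arXiv:1805.07585 (2018).

\bibitem{HL} Ping He and Bo Le, \emph{From pre-triangulation to triangulation: obstructions and exact lifting}, arXiv:2609.08684 (2026).

\bibitem{He} Alex Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. \textbf{74} (1968), 28--63.

\bibitem{cfc} Kiyoshi Igusa and Gordana Todorov, \emph{Continuous Frobenius categories}, Proceedings of the Abel Symposium 2011 (2013), 115--143.

\bibitem{ccc} Kiyoshi Igusa and Gordana Todorov, \emph{Continuous cluster categories I}, Algebr. Represent. Theory \textbf{18} (2015), 65--101.

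\bibitem{Iy} Osamu Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. \textbf{226} (2011), 1--61.

\bibitem{JK} Gustavo Jasso and Julian K\"ulshammer, \emph{Higher Nakayama algebras I: Construction}, Adv. Math. \textbf{351} (2019), 1139--1200.

\bibitem{N91} Amnon Neeman, \emph{Some new axioms for triangulated categories}, J. Algebra \textbf{139} (1991), 221--255.

\bibitem{N01} Amnon Neeman, \emph{Triangulated Categories}, Annals of Mathematics Studies 148, Princeton University Press (2001).

\end{thebibliography}
\end{document}
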